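# The last stable orbit in Kerr and Kerr–Newman spacetimes from a single concave function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stable and plunging orbits around a rotating black hole meet at the separatrix. In Kerr spacetime this surface is usually located by selecting one root of a polynomial of degree twelve, using brackets that rest on unproved monotonicity properties. We show that the physical root is the unique solution of one explicit equation, in Kerr and also in Kerr–Newman spacetime, and that the function in this equation is decreasing and concave. This has two main consequences. First, we prove that stable orbits exist exactly outside the separatrix, and that the separatrix is monotonic in eccentricity, inclination, charge and prograde spin. Second, Newton's method converges from every starting point in the function's domain. With a short preliminary search, $2k+2$ function evaluations give the separatrix to within $2^{4-2^k}$, uniformly over parameter space and including extremal black holes. We also show that the Kerr separatrix polynomial is irreducible and not solvable by radicals, and we construct its analogue for the Kerr–Newman–NUT–(anti-)de Sitter family.

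## I. Introduction

A body cannot remain on a stable orbit arbitrarily deep in the field of a black hole. At given eccentricity $e$ and inclination parameter $x$, stability ends at a critical semi-latus rectum $p_{\rm sep}$, called the separatrix. The slow evolution of an extreme mass-ratio inspiral ends there, so models of these gravitational-wave sources [1] need $p_{\rm sep}$ throughout parameter space.

The standard description is due to Stein and Warburton [2]. For a Kerr black hole of spin $a$, they showed that $p_{\rm sep}(a,e,x)$ is a root of a polynomial of degree twelve. They isolated that root with two or three successive bracketed searches. Their brackets rely on monotonicity properties that they state without proof. They also anticipated a separatrix polynomial in Kerr–Newman spacetime, and possibly in its NUT and (anti-)de Sitter extensions.

A second line of work uses the radius of the unstable spherical orbit as a parameter [3–5]. The closest result to ours is that of Ng and Teo [5], who give $e$ and $p$ explicitly in terms of this radius, $a$ and $x$. Prescribing $e$ still requires an inversion, and the ends of the parameter range are roots of polynomials of degrees eight and twelve. They leave the analytic study of the surface, and a better test for crossing it, to future work. In terms of the constants of motion, Kerr root structures are classified in Ref. [6], and Kerr–Newman homoclinic orbits are described in Ref. [7].

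In this work we solve for the spin component $ax$, as Bardeen did for circular equatorial orbits [8]. For generic Kerr–Newman orbits this gives an equation $C(\rho)=ax$ for the pericenter radius $\rho$, where $C$ involves only square roots. This form allows us to

1. prove existence, uniqueness and monotonicity of the separatrix, and decide stability with one evaluation of $C$;
2. compute $p_{\rm sep}$ to accuracy $\epsilon$ with $O(\log\log(1/\epsilon))$ evaluations, with explicit constants independent of all parameters;
3. construct the polynomials anticipated in Ref. [2], and show that in Kerr spacetime neither a polynomial of lower degree nor a formula in radicals exists.

Sec. II puts the radial potential in a convenient form. Sec. III derives the separatrix equation and its properties. Sec. IV treats limiting cases, and Sec. V gives the numerical method. The appendices contain the proofs of concavity and irreducibility, and the extension to NUT charge and a cosmological constant. We use geometrized units and Boyer–Lindquist coordinates, and set the black hole mass to one.

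## II. Time-like geodesics in Kerr–Newman spacetime

Let the black hole have spin $a\ge0$ and charge $q$, with $a^2+q^2\le1$. Its horizons $r_\pm$ are the zeros of $\Delta=r^2-2r+a^2+q^2$. A neutral test body has specific energy $E$, angular momentum $L$ and Carter constant $Q$. In Mino time $\lambda$ it obeys $(\mathrm dr/\mathrm d\lambda)^2=R$ and $(\mathrm d\theta/\mathrm d\lambda)^2=\Theta$, where [9,10]

$$R=P^2-\Delta\,[r^2+Q+(L-aE)^2],\qquad P=E(r^2+a^2)-aL,\tag{1}$$

$$\Theta=Q-\cos^2\theta\,\big(a^2\beta+L^2/\sin^2\theta\big),\qquad \beta=1-E^2.\tag{2}$$

Outside the horizon the motion is future directed when $P>0$.

### A. Parameterization for bound orbits

Take $a^2+q^2<1$ for now. A *bound orbit* has $\beta>0$ and

$$R=\beta(r_1-r)(r-r_2)(r-r_3)(r-r_4),\qquad r_1\ge r_2\ge r_3\ge r_4,\tag{3}$$

with $r_2>r_+$ and $P>0$ on $[r_2,r_1]$. It is *stable* if $r_3<r_2$, and it is a *separatrix orbit* if $r_3=r_2$.

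As in Ref. [2], we write $r_1=p/(1-e)$, $r_2=p/(1+e)$ and $x=\operatorname{sign}(L)\sin\theta_{\min}$. The condition $\Theta(\theta_{\min})=0$ becomes

$$L=x\ell,\qquad Q=(1-x^2)(a^2\beta+\ell^2),\qquad \ell\ge0.\tag{4}$$

This form includes polar orbits, for which $x=0$ and $\ell^2$ is the value of $\Theta$ on the axis.

### B. The radial potential

Define

$$b=a\sqrt{1-x^2},\qquad c=ax,\qquad J=\ell-cE,\qquad G=c+EJ,\tag{5}$$

and let $\Sigma=r^2+b^2$ and $N=\Sigma+J^2$. Substituting Eq. (4) into Eq. (1) gives

$$R=P^2-\Delta N,\qquad P=E\Sigma-cJ=EN-JG,\qquad \ell=\beta J+EG.\tag{6}$$

Expanding with $\Delta=\Sigma+c^2+q^2-2r$, we obtain

$$R=(2r-q^2)N-\Sigma\,(\beta N+G^2).\tag{7}$$

The parameter $c$ no longer appears. At given $b$ and $q$, three roots will fix $\beta$, $J^2$ and $G^2$, after which $c=G-EJ$.

We first need some signs. On a bound orbit, Eq. (6) gives $R>0$ on $(r_-,r_+)$, and Eq. (7) gives $R(0)\le0$. Hence

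$$0\le r_4\le r_-<1<r_+\le r_3.\tag{8}$$

Put $v=P/N=E-JG/N$, so that $R/N^2=v^2-\Delta/N$. The function $\Delta/N$ has positive derivative for $r>r_+$, because $\Delta'/\Delta>2/r\ge N'/N$ there. The difference $v-\sqrt{\Delta/N}$ vanishes at $r_1$ and $r_2$, doubly if they coincide. By Rolle's theorem $v'>0$ somewhere, so $JG>0$. Then $E=v+JG/N>0$, and $\ell\ge0$ forces

$$E>0,\qquad J>0,\qquad G>0.\tag{9}$$

## III. The separatrix

### A. The constants of motion in terms of three roots

A subscript $i$ on $\Sigma,N,P,v,\Delta$ denotes the value at $r_i$, and $(i,j,k)$ is a permutation of $(1,2,3)$. Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of $r_1,r_2,r_3$, and set

$$\begin{gathered}U=\sigma_3-b^2\sigma_1,\qquad V=\sigma_2-b^2,\qquad \Pi=\Sigma_1\Sigma_2\Sigma_3=U^2+b^2V^2,\\ T=(r_1+r_2)(r_1+r_3)(r_2+r_3)=\sigma_1V-U,\qquad D=\sigma_1U+b^2V-\tfrac12q^2T.\end{gathered}\tag{10}$$

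A quartic has the form (7), for some real value of $G^2$, exactly when it begins $-\beta r^4+2r^3$ and equals $(2r-q^2)J^2$ modulo $\Sigma$. For the quartic (3), the first condition is $\beta(\sigma_1+r_4)=2$. The second is $\beta(U-Vr)(r-r_4)\equiv(2r-q^2)J^2$. Multiplying by $U+Vr$, which is invertible modulo $\Sigma$, turns it into

$$\beta\Pi\,(r-r_4)=J^2\big[(2U-q^2V)r-q^2U-2b^2V\big].$$

Setting $r=-\sigma_1$ and then comparing coefficients, we find that the two conditions are equivalent to

$$J^2=\frac\Pi D,\qquad \beta=\frac{2U-q^2V}{D},\qquad \beta r_4=\frac{q^2U+2b^2V}{D}.\tag{11}$$

Modulo $N$ we have instead $R\equiv J^2G^2$. The same manipulation gives $\beta N_1N_2N_3(r-r_4)=J^2G^2(\tilde U+\tilde Vr)$, where the tilde replaces $b^2$ by $b^2+J^2$. At $r=-\sigma_1$ this reads

$$J^2G^2T=2N_1N_2N_3.\tag{12}$$

Finally, $N_i=\Sigma_i(D+\Sigma_j\Sigma_k)/D$ factors as

$$N_i=\frac{\Sigma_i}{D}(r_i+r_j)(r_i+r_k)\Big[r_jr_k-b^2-\tfrac12q^2(r_j+r_k)\Big].\tag{13}$$

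With the signs (9), these formulas make $c=G-EJ$ an explicit function of $r_1,r_2,r_3,b^2,q^2$. It is analytic wherever $E^2$, $J^2$ and $G^2$ are positive.

### B. The separatrix function

Set $r_2=r_3=\rho$ and $r_1=\rho/\kappa$, and define

$$\rho=\frac p{1+e},\qquad \kappa=\frac{1-e}{1+e},\qquad \tau=\frac{b^2}{\rho^2},\qquad \chi=\frac{q^2}{2\rho},\tag{14}$$

$$\begin{aligned}d&=1+2\kappa-(1+2\kappa+3\kappa^2)\tau-\kappa^2\tau^2-2(1+\kappa)^2\chi,\\ n&=1-(1+2\kappa)\tau-(2+\kappa-\kappa\tau)\chi,\\ h&=1-3(1+\kappa)\tau+\kappa\tau^2-[3+\kappa-(1+3\kappa)\tau]\chi.\end{aligned}\tag{15}$$

Equations (11)–(13) give $r_4=\rho(1-h/n)$ and

$$\begin{gathered}E=\sqrt{1-\frac{2\kappa n}{\rho d}},\qquad J=\rho(1+\tau)\sqrt{\frac{1+\kappa^2\tau}{d}},\\ G=\frac{2(1+\kappa)}{d}\,[1-\kappa\tau-(1+\kappa)\chi]\sqrt{\rho(1-\tau-2\chi)}.\end{gathered}\tag{16}$$

The separatrix equation is

$$\boxed{\,C(\rho)\equiv G-EJ=ax\,}\tag{17}$$

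with $b$, $q$ and $\kappa$ held fixed in $C$. These expressions make sense for $a^2+q^2=1$. They are also regular at $\kappa=0$, so identities derived for $e<1$ extend to $e=1$ by continuity.

We now fix the domain of $C$. For $\rho\ge1$ we have $\tau\le1$ and $\chi\le\frac12$, so $\partial_\tau h<0$ and $\partial_\chi h\le0$. Thus $h$ increases strictly with $\rho$, unless $b=q=0$, when $h=1$. Define

$$\rho_*=\min\{\rho\ge1:\ h\ge0\}.\tag{18}$$

Since $h\ge1-6\tau-4\chi$, we have $\rho_*<3$. In general $\rho_*$ is either $1$ or a root of the quartic $\rho^4h$. In Kerr spacetime,

$$\rho_*=\max\left\{1,\ b\sqrt{\frac{3+\sqrt{8+e^2}}{1+e}}\right\}.\tag{19}$$

For $\rho\ge\rho_*$, the inequality $h\ge0$ gives first $\tau\le\frac13$ and then $3\tau+\frac83\chi\le1$. Hence $1-\kappa\tau-(1+\kappa)\chi\ge1-\tau-2\chi>0$. The identities

$$n-h=\tau(2+\kappa-\kappa\tau)+\chi[1-(1+2\kappa)\tau],\qquad d=2\kappa n+(1+\kappa^2\tau)(1-\tau-2\chi)\tag{20}$$

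then show that $n>0$, $d>2\kappa n$ and $0\le r_4\le\rho$. So $E$, $J$ and $G$ are real and positive on all of $[\rho_*,\infty)$.

Let $Z=JG/N_2$. Equations (13), (16) and (20) give $\rho Z^2=1-\rho\beta$ and $N_1=(r_1+\rho)^2\rho Z^2$. Using $N_1-N_2=r_1^2-\rho^2$, we find

$$v_2=E-Z=\frac{1-1/\rho}{E+Z},\qquad v_1=v_2+\frac{e}{\rho Z}.\tag{21}$$

In particular $v_1\ge v_2>0$ for $\rho>\rho_*$.

### C. Derivatives

Return to three distinct roots. Vary them together with $b^2$ and $q^2$, and let $E,J,c$ follow. We vary $R(r_i)=0$ in the form (6), using $\Delta_i=P_i^2/N_i$ and $cN+JP=G\Sigma$. The result is that

$$F=NP\,\delta E-GP\,\delta J-GN\,\delta c,$$

a quadratic polynomial in $\Sigma$, takes at $\Sigma_i$ the value

$$F_i=\frac{-N_iR'(r_i)\,\delta r_i+(\beta N_i^2+J^2G^2)\,\delta(b^2)+N_i^2\,\delta(q^2)}{2\Sigma_i}.$$

Lagrange interpolation to the points $N=0$ and $P=0$ gives, respectively,

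$$JG^2\delta J=\sum_i\frac{F_iN_jN_k}{(\Sigma_i-\Sigma_j)(\Sigma_i-\Sigma_k)},\qquad -EJG^2\delta c=\sum_i\frac{F_iP_jP_k}{(\Sigma_i-\Sigma_j)(\Sigma_i-\Sigma_k)}.\tag{22}$$

Insert $R'(r_i)=-\beta(r_i-r_j)(r_i-r_k)(r_i-r_4)$ and use Eq. (12). Then

$$\frac{\partial J}{\partial r_i}=\frac{\beta J(r_i-r_4)(r_j+r_k)}{4\Sigma_i},\qquad \frac{\partial c}{\partial r_i}=-\frac{v_jv_k}{E}\,\frac{\partial J}{\partial r_i}.\tag{23}$$

By continuity these hold when roots coincide.

On the separatrix put $s=r_4/\rho$ and $W=d/n=1+2\kappa+\kappa s$. Adding the contributions of the two pericenter roots and the apocenter gives

$$J'=g_p+g_a,\qquad C'=-\frac{v_2}{E}\,(g_pv_1+g_av_2),\tag{24}$$

$$g_p=\frac{(1+\kappa)(1-s)J}{\rho W(1+\tau)},\qquad g_a=\frac{\kappa(1-\kappa s)J}{\rho W(1+\kappa^2\tau)}.\tag{25}$$

Therefore $C'<0$ for $\rho>\rho_*$. In Appendix A we use the same factorization to prove

$$0\le\frac{C''}{C'}\le\frac{3}{\rho-\rho_*}.\tag{26}$$

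The left inequality says that $C$ is concave.

### D. Existence and uniqueness

**Theorem 1.** *Let $a^2+q^2\le1$, $0\le e\le1$ and $|x|\le1$. Equation (17) has exactly one solution $\rho_s$ in $[\rho_*,\infty)$, and it depends continuously on the parameters. Put $p_{\rm sep}=(1+e)\rho_s$. If $a^2+q^2<1$ and $e<1$, then a separatrix orbit with parameters $(p,e,x)$ exists if and only if $p=p_{\rm sep}$, and a stable orbit exists if and only if $p>p_{\rm sep}$.*

For extremal black holes and for $e=1$, the solution is thus the limiting value of the separatrix.

*Proof. The solution.* Let $c_m=\sqrt{1-b^2-q^2}$, so that $|ax|\le c_m$. We claim that $C(\rho_*)\ge c_m$. Otherwise $C<c_m$ on $[\rho_*,\infty)$. For each such $\rho$, consider the potential (7) built from Eq. (16), and evaluate it at $r=1$.

- If $0<C<c_m$, Eq. (6) gives $R(1)=P^2+(c_m^2-C^2)N>0$.
- If $C\le0$, then $G\le EJ$. Since $2-q^2\ge1+b^2$, Eq. (7) gives $R(1)\ge(1+b^2)(E^2N-G^2)>0$.

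So neither $\rho$ nor $r_4$ ever equals $1$. Since $r_4\to q^2/2<1$ as $\rho\to\infty$, we get $r_4<1<\rho$ at $\rho=\rho_*$. This contradicts Eq. (18), which requires $\rho=1$ or $r_4=\rho$ there.

As $\rho\to\infty$, $C\sim-\rho/\sqrt{1+2\kappa}$ uniformly in the parameters. Since $C$ is strictly decreasing, the solution exists, is unique and is uniformly bounded. Its graph is closed, so it is continuous.

*Separatrix orbits.* Now let $a^2+q^2<1$ and $e<1$. Then $ax<c_m$, so $\rho_s>\rho_*$. The constants (16) have $\beta>0$, $\ell>0$, $r_4<\rho_s$, and $P>0$ for $r\ge\rho_s$. Also $\Delta_2=P_2^2/N_2>0$ and $\rho_s>1$, so $\rho_s>r_+$. They therefore describe a separatrix orbit.

Conversely, Eqs. (8), (9) and (11) show that any separatrix orbit has $\rho>1$, $d>0$, $n>0$ and $r_4<\rho$. Thus $h>0$ and $\rho>\rho_*$. The orbit satisfies Eq. (17), so $\rho=\rho_s$.

*Stable orbits.* Let $\mathcal S\subset(r_+,\infty)$ be the set of pericenter radii of stable orbits at fixed $(a,q,e,x)$. On every bound orbit, Eqs. (8) and (23) give $\partial c/\partial r_3<0$. We can therefore solve $c(\rho/\kappa,\rho,r_3)=ax$ locally for $r_3(\rho)$, which shows that $\mathcal S$ is open. At the separatrix orbit all three derivatives $\partial c/\partial r_i$ are negative, so $r_3(\rho)$ decreases there. Hence $\mathcal S$ contains the radii just above $\rho_s$.

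Let $\bar\rho$ be a finite boundary point of $\mathcal S$, and take stable orbits with pericenters tending to it. Their roots lie in $[0,r_1]$, so they converge along a subsequence. So do $\beta=2/(\sigma_1+r_4)$ and the coefficient $2(b^2+J^2)$ of $r$ in $R$, and hence so do $E$ and $\ell$.

In the limit $P(\bar\rho)\ge0$. Equality would force $\bar\rho=r_+$, and then $r_3=r_+$ by Eq. (8). This double root is impossible, because $R'(r_+)=-\Delta'(r_+)N\ne0$ when $P(r_+)=0$. So $P(\bar\rho)>0$ and $\bar\rho>r_+$, and the limit is a bound orbit. It is not stable because $\mathcal S$ is open, so $\bar\rho=\rho_s$. Hence $\mathcal S=(\rho_s,\infty)$. ∎

This gives a stability test with no root finding: a stable orbit exists exactly when $\rho>1$, $h>0$ and $C(\rho)<ax$.

### E. Monotonicity

We next prove that, for $a>0$, $a^2+q^2<1$ and $e<1$,

$$\frac{\partial p_{\rm sep}}{\partial x}<0,\qquad \frac{\partial p_{\rm sep}}{\partial (q^2)}<0,\qquad \frac{\partial p_{\rm sep}}{\partial a}<0\ \ (x\ge0),\qquad \frac{\partial \rho_s}{\partial e}<0<\frac{\partial p_{\rm sep}}{\partial e}.\tag{27}$$

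Weak monotonicity on the boundary of parameter space follows by continuity.

Let $\langle f\rangle$ be the second divided difference of $f$, as a function of $\Sigma$, at $\Sigma_1,\Sigma_2,\Sigma_3$. With $\Gamma=P_1P_2P_3/(2EJG^2)>0$, Eq. (22) gives

$$C_{q^2}=-\Gamma\Big\langle\frac{N^2}{\Sigma P}\Big\rangle,\qquad C_{b^2}=-\Gamma\Big\langle\frac{\beta N^2+J^2G^2}{\Sigma P}\Big\rangle .$$

The functions $1/\Sigma$, $1/P$, $N/\Sigma$ and $N/P=(1+JG/P)/E$ are positive, decreasing and have positive second derivative for $\Sigma\ge\Sigma_2$. Their products share these properties, so $C_{q^2}<0$ and $C_{b^2}<0$. The statements about charge and spin now follow from

$$C'\,\partial_{q^2}\rho_s=-C_{q^2},\qquad C'\,\partial_a\rho_s=x-2a(1-x^2)C_{b^2}.$$

For the inclination we have $C'\,\partial_x\rho_s=a(1+2cC_{b^2})$. With $H=G^2+\beta J^2$, partial fractions give

$$c\,\frac{\beta N^2+J^2G^2}{\Sigma P}=\frac{c\beta}{E}+\frac{JG^2}{EP}-\frac{JH}{\Sigma}.$$

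Since $\langle1/\Sigma\rangle=1/\Pi$ and $\langle1/P\rangle=E^2/(P_1P_2P_3)$, we find $1+2cC_{b^2}=2\Gamma JH/\Pi>0$.

Raising $e$ at fixed $\rho$ raises $r_1$ and so lowers $C$. Hence $\rho_s$ decreases with $e$. At fixed $p$, Eq. (23) instead gives

$$\partial_eC=\frac{\rho^2v_2}{Ep}\Big(g_pv_1-\frac{g_av_2}{\kappa}\Big).$$

Here $v_i^2=\Delta_i/N_i$, and $(r-r_4)^2/\Delta$ decreases for $r>r_+$ by Eq. (8). Together with Eq. (13), this yields

$$\Big(\frac{\kappa g_pv_1}{g_av_2}\Big)^2\ge\frac{(1+\kappa)^2(1+\kappa^2\tau)^2}{\kappa^2(1+\tau)^2}\,\frac{N_2}{N_1}\ge\frac{2(1+\kappa)(1+\kappa^2\tau)}{1+\tau}>1.$$

So $\partial_eC>0$ at fixed $p$, which completes the proof of Eq. (27).

### F. The separatrix polynomial

Equation (5) implies $H=J^2+c^2+2cEJ$, and therefore

$$(H-J^2-c^2)^2=4c^2(1-\beta)J^2.\tag{28}$$

The coefficients of $r^2$ in Eqs. (3) and (7) give $H=\beta(\sigma_2+\sigma_1r_4-2b^2)-q^2=2\rho\Lambda/d$, where

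$$\Lambda=2+\kappa-2\kappa\tau+\kappa(1+2\kappa)\tau^2-(2+\kappa-\kappa\tau)^2\chi+2(1+\kappa)^2\chi^2.$$

With $\varpi=(1+\tau)^2(1+\kappa^2\tau)$ and $\gamma=ax/\rho$, Eq. (28) becomes

$$S\equiv p^{12}\left[\Big(\frac{2\Lambda}{\rho}-\varpi-\gamma^2d\Big)^2-4\gamma^2\varpi\Big(d-\frac{2\kappa n}{\rho}\Big)\right]=0.\tag{29}$$

The bracket has degree twelve in $1/\rho=(1+e)/p$ and constant term one. In each of its terms the power of $\kappa$ is at most that of $1/\rho$. Thus $S$ is a polynomial in $(a,q,p,e,x)$, monic of degree twelve in $p$. This is the Kerr–Newman separatrix polynomial.

Appendix B shows that $S$ is irreducible at $q=0$. It then divides every polynomial that vanishes on the Kerr separatrix, since their resultant in $p$ vanishes on an open set. So it coincides with the monic polynomial of Ref. [2], whose degree cannot be lowered. A different compact form of that polynomial appears in Ref. [5].

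## IV. Limiting cases

### A. Schwarzschild and equatorial Kerr

For $b=q=0$, Eq. (17) reads

$$ax=\frac{2(1+\kappa)\sqrt\rho-\sqrt{(1+2\kappa)\rho^2-2\kappa\rho}}{1+2\kappa}.\tag{30}$$

At $a=0$ the solution is $\rho_s=4+2\kappa$, which is the familiar $p_{\rm sep}=6+2e$ [11]. At $\kappa=1$ we recover Bardeen's relation [8], for which $C(9)=-1$. By Eq. (27), $\rho_s$ at given $a$ is largest when $q=e=0$ and $x=-1$. Therefore, throughout parameter space,

$$1\le\rho_*\le\rho_s\le9.\tag{31}$$

### B. Polar

At $x=0$, Eq. (29) reduces to $\rho\varpi=2\Lambda$. This case already rules out a solution by radicals. Take $q=0$, $a=1$ and $e=\frac13$. The equation becomes $(\rho-1)f(\rho)=0$, with

$$f=4\rho^5-16\rho^4-7\rho^3+\rho^2+7\rho-1.$$

Since $\rho_*>1$ here, $\rho_s$ is a root of $f$.

The signs of $f$ at $0,\frac12,1,5$ alternate, and Descartes' rule allows at most three positive roots. There is no negative root, because $7y^3+y^2<16y^4+7y+1$ for $y>0$. So $f$ has exactly three real roots. None is rational, as the only candidates are $1,\frac12,\frac14$.

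Modulo 5 we have $f\equiv-(\rho+1)(\rho^4+2\rho^2+2\rho+1)$, and the quartic factor has no root. A factorization of it into $(\rho^2+\alpha\rho+\mu)(\rho^2-\alpha\rho+\mu^{-1})$ needs $\mu\ne\mu^{-1}$. This forces $\mu+\mu^{-1}=0$ and $\alpha^2=3$, which is impossible modulo 5. Hence $f$ has no quadratic factor over $\mathbb Q$, and so it is irreducible.

An irreducible quintic with exactly three real roots has Galois group $S_5$. This value of $p_{\rm sep}$ therefore cannot be written in radicals. The Galois group of a specialization of a monic polynomial is a quotient of a subgroup of the generic group [12]. It follows that the Kerr separatrix has no expression in radicals over $\mathbb Q(a,e,x)$.

### C. Extremal black holes

Let $a^2+q^2=1$. If $\rho_*=1$, Eq. (21) gives $P_2=0$ at $\rho=1$. Equation (6) then gives $C(1)>0$ and $C(1)^2=1-b^2-q^2$, so $C(1)=a|x|$. Thus $p_{\rm sep}=1+e$ exactly when $x>0$ and $h\ge0$ at $\rho=1$. In Kerr spacetime this condition is

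$$x\ge x_{\rm kink}(e)=\left(1-\frac{1+e}{3+\sqrt{8+e^2}}\right)^{1/2}.\tag{32}$$

This curve joins the known values $x_{\rm kink}^2=2(\sqrt2-1)$ at $e=0$ [2,13] and $x_{\rm kink}^2=2/3$ at $e=1$ [14].

## V. Numerical method

### A. Earlier approaches

The method of Ref. [2] first solves for the polar separatrix and, for prograde orbits, the equatorial one. These values bracket the desired root of $S$. The method is used in the Black Hole Perturbation Toolkit and in KerrGeoPy [15], and Eq. (27) proves the ordering of its brackets. No bound on its number of iterations is given in Ref. [2]. The obstacle to a uniform fast rate is that the root becomes multiple at extremality.

### B. Newton's method

Using Eqs. (16) and (24), iterate

$$\rho_{j+1}=\rho_j-\frac{C(\rho_j)-ax}{C'(\rho_j)}.\tag{33}$$

Write $\epsilon_j=\rho_j-\rho_s$ and $\delta=\rho_s-\rho_*$.

**Theorem 2.** *For all parameters in Theorem 1 and every $\rho_0>\rho_*$, we have $\epsilon_j\ge0$ for $j\ge1$. Whenever $\epsilon_j>0$,*

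$$\epsilon_{j+1}\le\min\left\{\frac34\,\epsilon_j,\ \frac{3\epsilon_j^2}{2(\delta+\epsilon_j)}\right\}.\tag{34}$$

*Moreover, $\delta\ge\frac12\sqrt{1-a^2-q^2}$.*

*Proof.* Every tangent to $C$ slopes downward and lies above the graph, so $\rho_{j+1}\ge\rho_s$. By Eq. (26), $|C'|/(\rho-\rho_*)^3$ is nonincreasing. Therefore

$$\epsilon_{j+1}=\int_0^{\epsilon_j}\left[1-\frac{C'(\rho_j-t)}{C'(\rho_j)}\right]\mathrm dt\le\int_0^{\epsilon_j}\left[1-\Big(1-\frac{t}{\delta+\epsilon_j}\Big)^3\right]\mathrm dt.$$

The last integral is largest at $\delta=0$, where it equals $\frac34\epsilon_j$. Its integrand is also at most $3t/(\delta+\epsilon_j)$. This gives Eq. (34).

The bound on $\delta$ needs proof only below extremality. If $\rho_*=1$, then $\delta\ge r_+-1$. Otherwise $\rho-r_4$ vanishes at $\rho_*$ and has slope at most $4$, by Appendix A. At $\rho_s$ it is at least $r_+-r_-$, so $\delta\ge(r_+-r_-)/4$. ∎

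Any $\rho_0\ge3$ is a valid start, and convergence is quadratic for every subextremal black hole. The first bound in Eq. (34) also supplies a rigorous stopping rule: $0\le\epsilon_{j+1}\le3(\rho_j-\rho_{j+1})$ for $j\ge1$.

### C. A uniform bound on the cost

A search in $\log\delta$ removes the slowdown near extremality. Choose an integer $k\ge1$ and put $B=2^k$.

1. Set $y_-=3-B$ and $y_+=3$.
2. Repeat $k+2$ times: let $y=(y_-+y_+)/2$. If $C(\rho_*+2^y)\le ax$, set $y_+=y$; otherwise set $y_-=y$.
3. Starting from $\rho_0=\rho_*+2^{y_+}$, take $k$ steps of Eq. (33).

We claim that, for all parameters in Theorem 1,

$$0\le(1+e)\rho_k-p_{\rm sep}\le2^{4-2^k}.\tag{35}$$

By Eq. (31), $\delta\le2^{y_+}$ initially, and step 2 preserves this inequality. After step 2, $y_+-y_-=\frac14$.

If $y_-$ never moved, then $\epsilon_0\le2^{1/4}\,2^{3-B}$. One Newton step brings the error below $2^{3-B}$.

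If $y_-$ moved, then $\delta>2^{y_-}$ and $\epsilon_0<\delta/3$. The quantity $\eta_j=3\epsilon_j/(2\delta)$ satisfies $\eta_0<\frac12$ and $\eta_{j+1}\le\eta_j^2$. Hence $\epsilon_k\le\frac23\delta\,2^{-B}<2^{3-B}$. Multiplying by $1+e\le2$ proves Eq. (35) in both cases.

The cost is $2k+2$ evaluations of $C$, of which $k$ also use $C'$. For example, fourteen evaluations give $p_{\rm sep}$ to better than $10^{-18}$ for every spin, charge, eccentricity and inclination. These bounds assume exact arithmetic. Near extremality $|C'(\rho_s)|$ can be small, and rounding errors in $C$ are amplified accordingly. We have not implemented the method and make no claim about running times.

## VI. Summary and future work

The separatrix for generic neutral orbits in Kerr and Kerr–Newman spacetimes is the unique solution of Eq. (17) on an explicit interval. Stable orbits fill the region beyond it, and it obeys the monotonicity relations (27). The estimate (26) gives a globally convergent Newton iteration and the uniform error bound (35). In Kerr spacetime, the separatrix polynomial has minimal degree and cannot be solved by radicals.

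With NUT charge or a cosmological constant we have obtained the polynomial (Appendix C), but not a uniqueness theorem. A positive cosmological constant also limits stable motion from outside, so that problem has more branches. Another natural extension is to spinning test bodies, for which the shift of the separatrix is known analytically near the equatorial plane [16].

## Appendix A: Concavity of $C$

Here we prove Eq. (26). Primes denote $\mathrm d/\mathrm d\rho$ at fixed $b,q,\kappa$, and $\rho>\rho_*$.

### 1. The innermost root

Take the logarithmic variation of $-\beta\prod_{i=1}^4(r-r_i)\equiv(2r-q^2)J^2$ modulo $\Sigma$. Since $(r-r_i)^{-1}\equiv-(r+r_i)/\Sigma_i$, the coefficient of $r$ gives $\sum_{i=1}^4\delta r_i/\Sigma_i=0$. Thus

$$-r_4'=(r_4^2+b^2)\left(\frac{2}{\rho^2+b^2}+\frac{\kappa}{\rho^2+\kappa^2b^2}\right).\tag{A1}$$

The derivation excludes only $b=q=0$, where $r_4\equiv0$ and Eq. (A1) is trivial.

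Because $0\le r_4\le\rho$ and $\kappa(1+\tau)\le1+\kappa^2\tau$, we have $0\le-r_4'\le3$. Both factors in Eq. (A1) are then nonincreasing, so $r_4$ is convex. Also $s$ and $W$ are nonincreasing, while

$$(\rho W)'=1+2\kappa+\kappa r_4'\ge0.\tag{A2}$$

Since $\beta=2\kappa/(\rho W)$, it follows that $E'\ge0$.

### 2. The factors $v_1$ and $v_2$

The quantity $\rho Z^2=1-2\kappa/W$ is nonincreasing, and it is at least $1/(1+2\kappa)\ge\max\{\frac13,e\}$. So $Z$ and $1-e/(\rho Z^2)$ are nonnegative and nonincreasing. Therefore

$$v_2=E-Z,\qquad \frac{v_2}{E}=1-\frac ZE,\qquad v_1=E-Z\Big(1-\frac{e}{\rho Z^2}\Big)$$

are all nondecreasing.

From $Z^2=E^2-1+1/\rho$ and $E'\ge0$ we get $-Z'/Z\le1/(2\rho^2Z^2)\le3/(2\rho)$. Since $E\ge Z$, Eq. (21) gives

$$\frac{v_2'}{v_2}\le\frac1{\rho(\rho-1)}+\frac{3}{4\rho}\le\frac1{\rho-1}.$$

The same bound holds for $v_2/E$. It holds for $v_1$ too, because $1/(\rho Z)$ has logarithmic derivative at most $1/(2\rho)$.

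### 3. The factors $g_p$ and $g_a$

With $u=1/\rho$,

$$J/\rho=(1+b^2u^2)\,(1+\kappa^2b^2u^2)^{1/2}\,d^{-1/2}.$$

Each factor is positive, nondecreasing and convex in $u$, since $d$ is positive, nonincreasing and concave in $u$. The product is therefore convex in $u$, and $J''=u^3\,\partial_u^2(J/\rho)\ge0$.

Next, Eqs. (24) and (25) give

$$\frac{\rho J'}{J}\ge\frac{(1+\kappa)(1-s)+\kappa(1-\kappa s)}{W(1+\tau)}\ge\frac1{1+\tau}-\frac{(1+\kappa)^2s}{W}.$$

Using $-\rho s'=s-r_4'\ge s$ and $W+\kappa\ge(1+\kappa)^2$, we find

$$\frac{\rho g_p'}{g_p}=\frac{\rho J'}{J}+1-\frac{2}{1+\tau}-\rho s'\Big(\frac1{1-s}+\frac\kappa W\Big)\ge\frac{\tau}{1+\tau}\ge0.$$

Consequently

$$(g_pv_1+g_av_2)'\ge g_p'\,(v_1-v_2)+J''v_2\ge0.$$

By Eq. (24), $|C'|$ is nondecreasing. This is the left inequality of Eq. (26).

For the right inequality, write

$$g_p=(\rho-r_4)\,\frac{1+\kappa}{\rho W}\sqrt{\frac{1+\kappa^2\tau}{d}},\qquad g_a=(\rho-\kappa r_4)\,\frac{\kappa}{\rho W}\,\frac{1+\tau}{\sqrt{(1+\kappa^2\tau)d}}.$$

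In each expression the first factor is concave and nonnegative on $[\rho_*,\infty)$, so its logarithmic derivative is at most $1/(\rho-\rho_*)$. The remaining factors are nonincreasing in $\rho$, by Eqs. (15) and (A2).

Each nonzero term of $|C'|=(v_2/E)g_pv_1+(v_2/E)g_av_2$ is thus a product of three factors with logarithmic derivative at most $1/(\rho-\rho_*)$. This completes the proof.

## Appendix B: Irreducibility of $S$

Set $q=0$ and use the variables $u=1/\rho$, $t=a/\rho$, $x$ and $\kappa$. Then $\tau=t^2(1-x^2)$ and $\gamma=tx$ do not involve $u$, and

$$S/p^{12}=4\Lambda^2u^2-4\big[\Lambda(\varpi+\gamma^2d)-2\kappa n\gamma^2\varpi\big]u+(\varpi-\gamma^2d)^2.\tag{B1}$$

At $\kappa=0$ the discriminant of this quadratic is $256\gamma^2(1+\tau)^2(1-\tau)$, which is not a square. So Eq. (B1) has no factor linear in $u$.

A nonconstant factor independent of $u$ would give a surface on which $\Lambda=0$ and $\varpi=\gamma^2d$. This surface avoids $t=0$, and away from $t=0$ the map $(t,x)\mapsto(\tau,\gamma)$ is finite-to-one. Since $\Lambda$, $\varpi$ and $d$ depend only on $(\tau,\kappa)$, we would have $\varpi=d=0$ along a curve in that plane. But $\varpi=0$ requires $\tau=-1$ or $\tau=-1/\kappa^2$. There $d$ equals $2(1+\kappa)^2$ or $2(1+\kappa)^2/\kappa$, so no such curve exists.

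Thus Eq. (B1) is irreducible over $\mathbb C$. The change of variables is invertible wherever $p(1+e)\ne0$. Neither $p$ nor $1+e$ divides $S$, because $S$ is monic in $p$ with constant term $a^{12}(1-e)^4(1+e)^8(1-x^2)^4$. Hence $S$ is irreducible in $\mathbb C[a,p,e,x]$.

## Appendix C: NUT charge and cosmological constant

The Kerr–Newman–NUT–(anti-)de Sitter metrics can be written as [17]

$$\mathrm ds^2=-\frac{\Delta\,(\mathrm dt-y^2\mathrm d\psi)^2}{r^2+y^2}+\frac{Y\,(\mathrm dt+r^2\mathrm d\psi)^2}{r^2+y^2}+(r^2+y^2)\Big(\frac{\mathrm dr^2}{\Delta}+\frac{\mathrm dy^2}{Y}\Big),$$

where $\Delta(r)$ and $Y(y)$ are polynomials of degree at most four. Let the four-velocity have $u_t=-E$ and $u_\psi=\Phi$. The mass-shell condition separates into

$$K=y^2+Yu_y^2+\frac{(Ey^2-\Phi)^2}{Y},\qquad R\equiv\Delta^2u_r^2=(Er^2+\Phi)^2-\Delta\,(r^2+K).$$

Label the inclination by a turning point $y=b$ off the axis. Define $c^2=Y(b)$ and $cJ=Eb^2-\Phi$. Then $K=b^2+J^2$, and $R=(E\Sigma-cJ)^2-\Delta N$ as before. With $m(r)=\Sigma+c^2-\Delta$ and $H=J^2+c^2+2cEJ$, this becomes

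$$R=m\Sigma-\beta\Sigma^2-H\Sigma+J^2m.$$

On the separatrix the divided differences $R[\rho]$, $R[\rho,\rho]$ and $R[\rho,\rho,r_1]$ vanish. These are three linear equations for $(\beta,H,J^2)$ with polynomial coefficients. Let $D_0$ be their determinant, and let $D_\beta,D_H,D_J$ be the numerators in Cramer's rule. Multiplying Eq. (28) by $D_0^2$ gives

$$(D_H-D_J-c^2D_0)^2-4c^2(D_0-D_\beta)D_J=0.\tag{C1}$$

This is a single polynomial in $\rho$, $r_1$, $b$ and the coefficients of $\Delta$ and $Y$, and it vanishes on the separatrix. It is not identically zero, because in Kerr–Newman spacetime it is a nonzero multiple of Eq. (29). Substituting $\rho=p/(1+e)$ and $r_1=p/(1-e)$ and clearing denominators gives the polynomial in $p$ and $e$.
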